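\documentclass{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[mathscr]{eucal}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\rr}{\rho_\mathrm{ref}}
\newcommand{\Es}{E_\mathrm{str}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Cof}{Cof}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem*{Definition}{Definition}

\title{\Huge{Ground states and critical mass of\\ self-gravitating elastic bodies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
Calogero and Leonori proved that a self-gravitating body has a ground state if its polyconvex stored energy dominates $|F|^p+|\Cof F|^q+(\det F)^{-s}$ with large exponents, in particular $s>2$. We find the exact range. For $p>1$, among deformations without cavities, ground states exist for all such materials and all masses if and only if $s>1/3$ and either $p\geq3$ or $q\geq3/2$. For free homogeneous bodies we give a necessary and sufficient condition on the individual stored energy. For Ogden materials with $s=1/3$ we compute the critical mass, for every shape and reference density; when the density is constant it is the Chandrasekhar mass.
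\end{abstract}

\section{Introduction}

The variational theory of self-gravitating fluids is classical. If the pressure grows like $\rho^\gamma$, energy minimizers exist for every mass when $\gamma>4/3$, while $\gamma=4/3$ leads to the Chandrasekhar limit~\cite{AB,CH,LY}. Much less is known for solids. Beig and Schmidt~\cite{BS} obtained elastic equilibria close to a relaxed state. Large deformations have been studied in spherical symmetry~\cite{AC1,AC2,Cal}, and so has the motion of bodies whose stored energy is homogeneous of degree $-1$, see~\cite{JL} and its references. Without symmetry or smallness, the best existence theorem known to us is still that of Calogero and Leonori~\cite{CL}. Its hypotheses correspond to $\gamma>3$. In this article we close the gap between their theorem and the theory of fluids. We first describe the problem.

The density $\rho$ and the Cauchy stress $\sigma$ of a body in equilibrium satisfy
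\[
\mathrm{Div}\,\sigma=\rho\nabla V,\qquad V(x)=-G\int_{\R^3}\frac{\rho(y)}{|x-y|}\,dy,
\]
where $G>0$ is the gravitational constant. We use the weak form
\begin{equation}\label{weak}
\int_{\R^3}\sigma:\nabla\eta\,dx=-\frac G2\int_{\R^3}\int_{\R^3}\rho(x)\rho(y)\frac{(x-y)\cdot(\eta(x)-\eta(y))}{|x-y|^3}\,dx\,dy,
\end{equation}
where $A:B=\tr(AB^T)$. It makes sense for Lipschitz $C^1$ fields $\eta$ as soon as $\sigma\in L^1$ and
\[
D(\rho)=\frac12\int_{\R^3}\int_{\R^3}\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy
\]
is finite. If $\rho\in L^{3/2}$ and $\eta$ is bounded, it is the symmetrized version of the equation in~\cite{CL}. The following notion is also taken from~\cite{CL}.

\begin{Definition}[{\bf Single Body}]
A density $\rho$ describes a single body if, for some bounded connected open set $\Omega\neq\emptyset$ whose boundary is a null set, $\rho$ is positive a.e.\ in $\Omega$ and vanishes a.e.\ outside $\Omega$.
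\end{Definition}

Let $\B$ be the reference configuration, $\rr$ its density and $w$ the stored energy per unit mass. A deformation $\psi:\B\to\R^3$ has energy $I_G[\psi]=\Es[\psi]-G\,D[\psi]$, where
\[
\Es[\psi]=\int_\B\rr\,w(X,\nabla\psi)\,dX,\qquad
D[\psi]=\frac12\int_\B\int_\B\frac{\rr(X)\rr(Y)}{|\psi(X)-\psi(Y)|}\,dX\,dY.
\]
A \emph{ground state} is a minimizer of $I_G$ with finite energy. Multiplying $\rr$ by $\lambda$ turns $I_G$ into $\lambda I_{\lambda G}$, so a threshold for $G$ is a threshold for the mass. In~\cite{CL} ground states are found in a space $\A^{(1)}$ (free boundary) and in a space $\A^{(2)}$ (prescribed boundary values), for polyconvex $w$ such that
\begin{equation}\label{pqs}
w(X,F)\geq\alpha\big(|F|^p+|\Cof F|^q+(\det F)^{-s}\big)-h(X),\qquad \alpha>0,\quad h\in L^1(\B).
\end{equation}
The exponents required there are, respectively,
\begin{equation}\label{CLrange}
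p>6,\quad q\geq\frac p{p-1},\quad s>\frac{2p}{p-6}\qquad\text{and}\qquad p>3,\quad q>3,\quad s>\frac{2q}{q-3}.
\end{equation}
The exponent $1+s$ plays the role of $\gamma$. Our results are the following.
\begin{enumerate}
\item For $p>1$, in both spaces, \eqref{pqs} guarantees a ground state for every mass if and only if
\begin{equation}\label{range}
s>\tfrac13\qquad\text{and}\qquad \big(\,p\geq3\ \text{ or }\ q\geq\tfrac32\,\big).
\end{equation}
\item Under standard hypotheses, a free body with $w=W(F)$ has a ground state for every mass if and only if $(\det F)^{1/3}W(F)\to\infty$ as $\det F\to0$. It has one for some mass if and only if the lower limit of this quantity is positive.
\item For Ogden materials with $s=1/3$ the critical mass is given by a one-dimensional variational problem. At the Chandrasekhar mass, a model material has a ground state if its boundary is held fixed, while a free uniform ball has none.
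\item Ground states solve~\eqref{weak} under the hypothesis on the stress used in~\cite{CL}. They are single bodies if $p>3$ and $1/p+1/q+1/s\leq1$, and they need not be otherwise.
\end{enumerate}

The treatment of the strain energy rests on ideas of Ball~\cite{Ball77,Ball02}, Giaquinta, Modica and Sou\v cek~\cite{GMS}, M\"uller~\cite{Mu88,Mu90}, and M\"uller, Qi and Yan~\cite{MQY}. That $s>1/3$ keeps the energy bounded below is already visible in~\cite{CL}. The converse statements need more than the scaling argument used for fluids, because a solid cannot be rearranged freely; we prove them by constructing collapsing deformations with controlled strain. Section~\ref{mainres} contains the statements and Section~\ref{proofs} the proofs.

\section{Preliminaries and main results}\label{mainres}

Throughout, $\B\subset\R^3$ is a bounded connected open set with Lipschitz boundary, $\rr$ is measurable and lies between two positive constants, and $M=\int_\B\rr\,dX$. We write $\mathbb M^3$ for the $3\times3$ matrices with the Euclidean norm, $\mathbb M^3_+$ for those with positive determinant, $\mathbb I$ for the identity, $\Cof F=F^{-T}\det F$ and $J_\psi=\det\nabla\psi$. The ball of radius $R$ about the origin is $B_R$. The letter $C$ denotes positive constants and $h$ denotes functions in $L^1(\B)$; both may change from line to line.

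For $w:\B\times\mathbb M^3_+\to[0,\infty)$ we consider the following conditions, required for a.e.\ $X$ and all $F$.
\begin{itemize}
\item[(w1)] $w(X,F)=\hat w(X,F,\Cof F,\det F)$, with $\hat w(X,\cdot)$ real valued and convex on $\mathbb M^3\times\mathbb M^3\times(0,\infty)$.
\item[(w2)] $\hat w$ is measurable in $X$, and $w(\cdot,\mathbb I)\in L^1(\B)$.
\item[(w3)] For some non-decreasing $\vartheta\geq0$ with $\vartheta(t)/t\to\infty$ as $t\to\infty$, one of the two bounds
\[
w\geq\vartheta(|F|+|\Cof F|+\det F)-h(X),\qquad w\geq\vartheta(|F|)+\alpha|\Cof F|^{3/2}-h(X)\quad(\alpha>0)
\]
holds on all of $\B\times\mathbb M^3_+$.
\item[(w4)] $w(X,\cdot)$ is $C^1$ and $|\partial_Fw\,F^T|\leq K(1+w)$ for a constant $K$.
\end{itemize}
The resistance to compression is measured by the number $\kappa\in[0,\infty]$, defined as the supremum of the constants $k\geq0$ such that, for some $h$,
\begin{equation}\label{lower}
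w(X,F)\geq k\left(\frac{\rr(X)}{\det F}\right)^{1/3}-h(X).
\end{equation}
Since $|\Cof F|\leq C|F|^2$, one may always replace $q$ by $\max\{q,p/2\}$ in~\eqref{pqs}. Hence, for $p>1$, \eqref{pqs} and~\eqref{range} imply (w3) and $\kappa=\infty$.

\subsubsection*{The space $\A^{(1)}$}
Let $\xi(F)=(e_1,Fe_1)\wedge(e_2,Fe_2)\wedge(e_3,Fe_3)$. This is a $3$-vector of $\R^3\times\R^3$ whose components are, up to sign, $1$ and the minors of $F$. A map $\psi\in W^{1,1}(\B;\R^3)$ is called \emph{admissible} if
\begin{itemize}
\item[(a1)] $\Cof\nabla\psi$ and $J_\psi$ are integrable, and $J_\psi>0$ a.e.;
\item[(a2)] $\psi$ is one-to-one on a subset of $\B$ of full measure;
\item[(a3)] $\int_\B\langle d\omega(X,\psi(X)),\xi(\nabla\psi(X))\rangle\,dX=0$ for all smooth $2$-forms $\omega$ with compact support in $\B\times\R^3$.
\end{itemize}
Condition (a3), due to~\cite{GMS}, says that no cavities open. By Lemma~\ref{basic}(iv) it is automatic for the finite energy maps in the range~\eqref{range} when $p\geq2$. Given $a\in\R^3$ we set
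\[
\A^{(1)}=\Big\{\psi\text{ admissible}:\ \Es[\psi]<\infty,\ \int_\B\rr\psi\,dX=a\Big\}.
\]
By (w2) this space contains a translate of the identity. Since $I_G$ is translation invariant, we shall not mention the translations needed to restore the value $a$.

We recall the area formula~\cite{Haj}: for $\psi\in W^{1,1}$ there is a set $\B_\psi\subset\B$ of full measure such that
\begin{equation}\label{area}
\int_Uf(\psi)\,|J_\psi|\,dX=\int_{\R^3}f(x)\,\mathrm{card}\big(U\cap\psi^{-1}(x)\big)\,dx
\end{equation}
for all measurable $U\subset\B_\psi$ and $f\geq0$. Under (a1) and (a2) we may assume that $\psi$ is one-to-one and $J_\psi>0$ on $\B_\psi$. For a function $\phi$ on $\B$, let $\phi^\psi$ be $\phi\circ\psi^{-1}$ on $\psi(\B_\psi)$ and zero elsewhere. The spatial density is $\rho_\psi=(\rr/J_\psi)^\psi$.

\begin{Lemma}\label{basic}
Let $\psi$ satisfy (a1) and (a2).
\begin{itemize}
\item[\rm(i)] $\rho_\psi\,dx$ is the image of $\rr\,dX$ under $\psi$. Moreover $D[\psi]=D(\rho_\psi)$ and $\int\rho_\psi^{1+s}dx=\int_\B\rr^{1+s}J_\psi^{-s}dX$.
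\item[\rm(ii)] If $\psi$ is admissible and $\phi\in C_c^\infty(\B)$, then $\phi^\psi\in W^{1,1}(\R^3)$ and $\nabla\phi^\psi=(J_\psi^{-1}\Cof\nabla\psi\,\nabla\phi)^\psi$.
\item[\rm(iii)] If $\psi$ is admissible, so is $\psi+\eta\circ\psi$ for every $\eta\in C^1(\R^3;\R^3)$ with $\sup|\nabla\eta|<1$.
\item[\rm(iv)] If $\psi\in W^{1,2}$ and $\Cof\nabla\psi\in L^{3/2}$, in particular if $\psi\in W^{1,3}$, then $\psi$ is admissible.
\end{itemize}
\end{Lemma}
\begin{proof}
Part (i) follows from~\eqref{area}. For $\omega=\phi(X)(g_1dx_2\wedge dx_3+g_2dx_3\wedge dx_1+g_3dx_1\wedge dx_2)$ with $g\in C_c^\infty(\R^3;\R^3)$, condition (a3) reads
\begin{equation}\label{piola}
\int_\B\phi\,(\mathrm{div}\,g)(\psi)\,J_\psi\,dX=-\int_\B g(\psi)\cdot\Cof\nabla\psi\,\nabla\phi\,dX.
\end{equation}
A change of variables gives (ii). In (iii), $\Phi=\mathrm{id}+\eta$ is an orientation preserving diffeomorphism of $\R^3$, so (a1) and (a2) persist. If $\eta$ is smooth, (a3) follows by pulling $\omega$ back under $(X,x)\mapsto(X,\Phi(x))$. The general case follows by mollifying $\eta$ and using dominated convergence.

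Under the hypotheses of (iv), identity~\eqref{piola} is the main result of~\cite{MQY}. By density of products it gives (a3) for all forms with two factors $dx_j$. For forms with at most one such factor, the integrand in (a3) is at most quadratic in $\nabla\psi$, and (a3) follows from Stokes' theorem by smooth approximation in $W^{1,2}$.
\end{proof}

\subsubsection*{The space $\A^{(2)}$}
Let $\zeta$ be admissible, continuous and one-to-one on $\overline\B$, with $\Es[\zeta]<\infty$. We set
\[
\A^{(2)}=\big\{\psi\text{ admissible}:\ \Es[\psi]<\infty,\ \psi-\zeta\in W^{1,1}_0,\ \psi(X)\in\zeta(\overline\B)\text{ a.e.}\big\}.
\]
If~\eqref{pqs} holds with $p>3$, then $\A^{(1)}$ and $\A^{(2)}$ are exactly the spaces of~\cite{CL}. Indeed (a3) is automatic, and in $\A^{(2)}$ the injectivity and the confinement follow from the other conditions by~\cite[Th.~1]{Ball81}.

\subsubsection*{Main results}
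For $i=1,2$ define the critical coupling
\[
G_c^{(i)}=\sup\Big\{G\geq0:\ \inf_{\A^{(i)}}I_G>-\infty\Big\}\in[0,\infty].
\]
There is no ground state for $G>G_c^{(i)}$. Let $C_*\approx1.092$ be the best constant in
\begin{equation}\label{HLS}
D(\rho)\leq C_*\Big(\int\rho\,dx\Big)^{2/3}\int\rho^{4/3}dx,\qquad\rho\geq0.
\end{equation}
Equality is attained by the Lane--Emden densities of index $3$, which are radial, non-increasing, bounded and compactly supported~\cite{LO,LY}.

\begin{Theorem}\label{exist}
Assume (w1)--(w3) and $\kappa>0$, and let $i=1$ or $2$. Then
\[
G_c^{(i)}\geq\frac{\kappa}{C_*M^{2/3}},
\]
and $\A^{(i)}$ contains a ground state for every $0<G<G_c^{(i)}$. Its density lies in $L^1\cap L^{4/3}$, and in $L^{1+s}$ if~\eqref{pqs} holds. In particular, (w1), (w2), \eqref{pqs} and~\eqref{range} with $p>1$ give a ground state for every $G>0$.
\end{Theorem}

For homogeneous materials the condition on $\kappa$ is necessary.

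\begin{Theorem}\label{converse}
Let $w=W(F)$ satisfy (w4). Then $G_c^{(1)}\leq C\kappa$, with $C$ depending only on $K$, $\B$ and $\rr$. Consequently, if (w1)--(w3) also hold and
\[
\kappa_0=\liminf_{\det F\to0}\,(\det F)^{1/3}W(F),
\]
then $\A^{(1)}$ contains a ground state for every $G>0$ if and only if $\kappa_0=\infty$, and for some $G>0$ if and only if $\kappa_0>0$.
\end{Theorem}

To compute the threshold, let $k=k(X)$ be measurable and lie between two positive constants. Let $k_*:(0,M)\to(0,\infty)$ be its non-decreasing rearrangement with respect to the measure $\rr\,dX$. Define
\begin{equation}\label{Lambda}
\Lambda(k)=\inf_\varrho\ \frac{\int_0^Mk_*(m)\varrho(m)^{1/3}\,dm}{\int_0^Mm\,r_\varrho(m)^{-1}\,dm},\qquad
\frac{4\pi}3r_\varrho(m)^3=\int_0^m\frac{dm'}{\varrho(m')},
\end{equation}
where $\varrho:(0,M)\to(0,\infty)$ is non-increasing and $\varrho^{1/3}$ is integrable. The radial density with value $\varrho(m)$ at radius $r_\varrho(m)$ has mass $m$ within that radius. By Newton's theorem, the denominator in~\eqref{Lambda} is its energy $D$. In particular $\Lambda(k)=k/(C_*M^{2/3})$ for constant $k$.

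\begin{Theorem}\label{exact}
Let $k=k(X)$ be as above and $i=1$ or $2$.
\begin{itemize}
\item[\rm(a)] If~\eqref{lower} holds with this function $k$, then $G_c^{(i)}\geq\Lambda(k)$.
\item[\rm(b)] Suppose that for every $L$ there is $h_L\in L^1(\B)$ such that
\begin{equation}\label{upper}
w(X,F)\leq k(X)\left(\frac{\rr(X)}{\det F}\right)^{1/3}+h_L(X)\qquad\text{for }|F|\leq L.
\end{equation}
If $i=2$, suppose also that $\zeta$ is bi-Lipschitz. Then $G_c^{(i)}\leq\Lambda(k)$.
\end{itemize}
\end{Theorem}

At the threshold itself the boundary condition matters.

\begin{Theorem}\label{endpoint}
Let $w=k(\rr/\det F)^{1/3}+w_1$, where $k>0$ is constant and $w_1\geq0$ satisfies (w1)--(w3). Let $G=k/(C_*M^{2/3})$.
\begin{itemize}
\item[\rm(a)] There is a ground state in $\A^{(2)}$.
\item[\rm(b)] If $\B$ is a ball, $\rr$ is constant, and $w_1=w_1(F)$ is positive and tends to $0$ as $F\to0$, then $\inf_{\A^{(1)}}I_G=0$ and there is no ground state in $\A^{(1)}$.
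\end{itemize}
\end{Theorem}

Next we turn to the equation and to the shape of the body. Under (w4) the Cauchy stress of $\psi$ is
\[
\sigma_\psi=\big(\rr J_\psi^{-1}\,\partial_Fw(X,\nabla\psi)\nabla\psi^T\big)^\psi.
\]

\begin{Theorem}\label{equil}
\begin{itemize}
\item[\rm(a)] Assume (w4) and let $\psi$ be a ground state in $\A^{(i)}$. Then $\sigma_\psi\in L^1(\R^3)$, and $(\rho_\psi,\sigma_\psi)$ satisfies~\eqref{weak} for all $\eta\in C^1(\R^3;\R^3)$ with bounded gradient, vanishing on $\zeta(\partial\B)$ if $i=2$. For $i=1$ this includes the virial identity $\int\tr\sigma_\psi\,dx=-GD[\psi]$.
\item[\rm(b)] Assume~\eqref{pqs} with $p>3$ and
\begin{equation}\label{single}
\frac1p+\frac1q+\frac1s\leq1.
\end{equation}
Then every $\psi\in\A^{(i)}$ describes a single body, with $\Omega=\psi(\B)\setminus\psi(\partial\B)$.
\end{itemize}
\end{Theorem}

Taking $q=p/2$, we see that $p>3$ and $s\geq p/(p-3)$ suffice in (b). This should be compared with the first range in~\eqref{CLrange}. The last theorem shows that the exponents cannot be improved.

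\begin{Theorem}\label{optimal}
Let $p>1$, $q\geq1$, $s>0$.
\begin{itemize}
\item[\rm(a)] Let $i=1$ or $2$. If~\eqref{range} fails, there are $\B$, $\rr$, $\zeta$, $G$, and a function $w$ satisfying (w1), (w2) and~\eqref{pqs}, for which $\A^{(i)}$ contains no ground state.
\item[\rm(b)] If $3<p=q<4$ and~\eqref{single} fails, there are such data for which $\A^{(1)}$ contains exactly one ground state, and it is not a single body.
\end{itemize}
\end{Theorem}

Some limitations should be noted. For $p\leq3$ we do not prove that a free ground state is bounded. The examples in Theorem~\ref{optimal}(b), and in (a) when $s>1/3$, use inhomogeneous, non-smooth energies that are not frame indifferent. Finally, we make no claim about spaces in which cavities are allowed, where lower semicontinuity is known to fail~\cite{BM}.

\subsubsection*{Examples of stored energy functions}
Consider the Ogden materials
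\[
w(X,F)=\sum_ja_j(X)|F|^{\gamma_j}+\sum_jb_j(X)|\Cof F|^{\delta_j}+\Gamma(\det F).
\]
Here the sums are finite, $\gamma_j,\delta_j\geq1$, the coefficients lie between positive constants, and $\Gamma\geq0$ is convex with $z^s\Gamma(z)\to c\in(0,\infty)$ as $z\to0$. Put $p=\max\gamma_j$ and $q=\max\{p/2,\max\delta_j\}$, and assume $p>1$. Then (w3) holds if $q\geq3/2$. It also holds if $q>1$ and $\Gamma$ is superlinear at infinity.

Apply Theorem~\ref{exist} if $s>1/3$, Theorem~\ref{exact} with $k=(1\pm\varepsilon)c\rr^{-1/3}$ if $s=1/3$, and Theorem~\ref{exact} with $k=\varepsilon$ if $s<1/3$. For $i=1$, and for $i=2$ with $\zeta$ bi-Lipschitz, we get
\[
G_c^{(i)}=\begin{cases}\infty,&s>1/3,\\ \Lambda(c\rr^{-1/3}),&s=1/3,\\ 0,&s<1/3,\end{cases}
\]
and ground states exist for all $0<G<G_c^{(i)}$. If $s=1/3$ and $\rr$ is constant, the critical mass is $\rr^{-1/2}(c/(C_*G))^{3/2}$. This is the Chandrasekhar mass of the fluid with energy $\Gamma$, whatever the shape of $\B$ and the coefficients $a_j$, $b_j$.

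\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem~\ref{exist}}
The first lemma is the higher integrability argument of~\cite{Mu90,MQY}, with (a3) in place of the assumption $\psi\in W^{1,2}$.

\begin{Lemma}\label{LlogL}
If $\psi_n$ are admissible and $\Cof\nabla\psi_n$ is bounded in $L^{3/2}(\B)$, then $J_{\psi_n}$ is bounded in $L^1(\B)$ and equi-integrable on every $U\Subset\B$.
\end{Lemma}
\begin{proof}
We drop the index $n$ and write $H=|\Cof\nabla\psi|$, extended by zero. The first claim follows from $J_\psi\leq H^{3/2}$.

Suppose that the ball $B(X,2r)$ is compactly contained in $\B$. Take $\phi$ supported in it, with $\phi=1$ on $B(X,r)$ and $|\nabla\phi|\leq2/r$. Lemma~\ref{basic}(ii) and the Sobolev inequality give
\[
r^{-3}\int_{B(X,r)}J_\psi\leq r^{-3}\|\phi^\psi\|_{L^{3/2}}^{3/2}\leq Cr^{-3}\Big(\int_\B H|\nabla\phi|\Big)^{3/2}\leq C\,\mathcal MH(X)^{3/2},
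\]
where $\mathcal M$ is the centered maximal function. This applies to all balls that meet $U$ and have radius less than $\mathrm{dist}(U,\partial\B)/4$. On larger balls the averages of $f=J_\psi\ind_U$ are bounded by some $t_0$ independent of $n$. Hence $\mathcal Mf\leq\max\{t_0,C(\mathcal MH)^{3/2}\}$.

Now use Stein's inequality~\cite{St}, $t^{-1}\int_{\{f>Ct\}}f\leq C|\{\mathcal Mf>t\}|$, and integrate over $t>t_0$. By the maximal theorem,
\[
\int f\log^+\frac{f}{Ct_0}\leq C\int(\mathcal MH)^{3/2}\leq C\int H^{3/2}\leq C.\qedhere
\]
\end{proof}

\begin{Proposition}\label{compact}
Assume (w1)--(w3) and $\kappa>0$. If $\psi_n\in\A^{(i)}$ and $\Es[\psi_n]$ is bounded, then a subsequence converges weakly in $W^{1,1}$ to some $\psi\in\A^{(i)}$, and along it
\[
\Es[\psi]\leq\liminf\Es[\psi_n],\qquad D[\psi]=\lim D[\psi_n].
\]
\end{Proposition}
\begin{proof}
We may assume that $\Es[\psi_n]$ converges. By (w3), the Dunford--Pettis theorem and Poincar\'e's inequality, a subsequence converges to some $\psi$ weakly in $W^{1,1}$ and a.e. The constraints on the center of mass, the trace and the range pass to the limit.

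By (w3) and Lemma~\ref{LlogL} we may also assume that $\xi(\nabla\psi_n)\rightharpoonup v$ in $L^1(U)$ for all $U\Subset\B$, with $v\in L^1(\B)$. By Egorov's theorem, one can pass to the limit in the integral of a weakly $L^1$ convergent sequence against a bounded, a.e.\ convergent one. Therefore
\begin{equation}\label{cycle}
\int_\B\langle d\omega(X,\psi(X)),v(X)\rangle\,dX=0\qquad\text{for all $\omega$ as in (a3).}
\end{equation}

\emph{Identification of $v$.} We use a blow-up argument in the spirit of~\cite{GMS,Mu88}. Almost every $X_0$ is a Lebesgue point of $v$ at which $\psi$ is approximately differentiable. Fix such a point and put $\ell(X,x)=x-\psi(X_0)-\nabla\psi(X_0)(X-X_0)$. Take $\phi\in C_c^\infty(B_1)$ with $\int\phi=1$, a function $g\in C_c^\infty(\R^3)$ with $g(0)=0$ and $\nabla g(0)=e_j$, and a constant $2$-form $\lambda$. For $\omega=r\phi((X-X_0)/r)\,g(\ell/r)\,\lambda$ we have
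\[
d\omega=\sum_l\big(g(\ell/r)\,\partial_l\phi\,dX_l+\phi\,\partial_lg(\ell/r)\,d\ell_l\big)\wedge\lambda,
\]
with $\phi$ and $\partial_l\phi$ evaluated at $(X-X_0)/r$. Insert this in~\eqref{cycle}, set $X=X_0+rY$, divide by $r^3$ and let $r\to0$. Since $\ell(X,\psi(X))/r\to0$ in measure on $\{|Y|<1\}$, we obtain $\langle d\ell_j\wedge\lambda,v(X_0)\rangle=0$.

The covectors $dX_j,d\ell_j$ form a basis. In this basis the only non-zero component of $v(X_0)$ is therefore $\langle dX_1\wedge dX_2\wedge dX_3,v(X_0)\rangle=1$. The same is true of $\xi(\nabla\psi(X_0))$. Thus $v=\xi(\nabla\psi)$ a.e., and~\eqref{cycle} is (a3).

\emph{Lower semicontinuity.} Since $\kappa>0$, the integrals $\int_\B J_{\psi_n}^{-1/3}$ are bounded. Fix $U\Subset\B$. By Mazur's lemma, suitable convex combinations of the $\xi(\nabla\psi_m)$, $m\geq n$, converge to $\xi(\nabla\psi)$ a.e.\ in $U$ as $n\to\infty$. Convexity of $z^{-1/3}$ and Fatou's lemma give $\int_UJ_\psi^{-1/3}\leq C$, so $J_\psi>0$ a.e. The function $\hat w(X,\cdot)$ is convex, hence continuous at the limit point. The same argument thus gives $\int_U\rr w(X,\nabla\psi)\leq\lim\Es[\psi_n]$. Now let $U$ exhaust $\B$.

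\emph{Injectivity.} For $0\leq f\in C_c(\R^3)$ we have $\int_Uf(\psi_n)J_{\psi_n}\leq\int f$. Passing to the limit and exhausting $\B$ yields $\int_\B f(\psi)J_\psi\leq\int f$. By~\eqref{area}, the points with more than one preimage in $\B_\psi$ form a null set. Its preimage is null because $J_\psi>0$. This is (a2), so $\psi\in\A^{(i)}$.

\emph{Gravitational energy.} Let $D_\delta$ be defined like $D$, with the kernel $\min\{|z|^{-1},\delta^{-1}\}$. Dominated convergence on $\B\times\B$ gives $D_\delta[\psi_n]\to D_\delta[\psi]$. By Young's convolution inequality,
\[
0\leq D(\rho)-D_\delta(\rho)\leq\tfrac12\big\||z|^{-1}\big\|_{L^2(B_\delta)}\|\rho\|_{L^{4/3}}^2=C\delta^{1/2}\|\rho\|_{L^{4/3}}^2.
\]
The densities $\rho_{\psi_n}$ and $\rho_\psi$ are bounded in $L^{4/3}$ by Lemma~\ref{basic}(i). Hence $D[\psi_n]\to D[\psi]$.
\end{proof}

For every constant $0<k<\kappa$, \eqref{lower} and~\eqref{HLS} give
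\[
\Es[\psi]\geq k\int\rho_\psi^{4/3}dx-C\geq\frac k{C_*M^{2/3}}D[\psi]-C.
\]
This proves the lower bound on $G_c^{(i)}$. If $G<G_c^{(i)}$, choose $G'\in(G,G_c^{(i)})$ and write
\[
I_G=\Big(1-\frac G{G'}\Big)\Es+\frac G{G'}I_{G'}.
\]
Since $I_{G'}$ is bounded below, $\Es$ is bounded along minimizing sequences of $I_G$. Proposition~\ref{compact} provides a minimizer. The integrability of its density follows from Lemma~\ref{basic}(i). \qed

\subsection{Proof of Theorem~\ref{converse}}
We start with a consequence of (w4); part (ii) is due to Ball~\cite{Ball02}.

\begin{Lemma}\label{mult}
Assume (w4). With $C$ depending only on $K$, the following holds for $A,F\in\mathbb M^3_+$.
\begin{itemize}
\item[\rm(i)] If the singular values of $A$ lie in $[1/4,4]$, then $1+w(X,AF)\leq C(1+w(X,F))$.
\item[\rm(ii)] If $|A-\mathbb I|\leq1/2$, then $|w(X,AF)-w(X,F)|\leq C|A-\mathbb I|(1+w(X,F))$.
\end{itemize}
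\end{Lemma}
\begin{proof}
Along a $C^1$ path $A_t$ in $\mathbb M^3_+$, (w4) gives $|\frac d{dt}\log(1+w(X,A_tF))|\leq K|\dot A_tA_t^{-1}|$. For (i), write $A=e^ST$ with $S$ skew, $|S|\leq2\pi$ and $T$ positive definite, and take $A_t=e^{tS}T^t$. For (ii), take $A_t=\mathbb I+t(A-\mathbb I)$.
\end{proof}

A homogeneous compression may produce a thin plate or a needle, whose gravitational energy is far less than its volume would allow. The next lemma folds such a body, as one folds a ribbon, with bounded additional strain.

\begin{Lemma}\label{fold}
Every rectangular box of volume $\delta^3$ admits a one-to-one Lipschitz map $f$ into a cube of side $8\delta$ such that, a.e., $\det\nabla f>0$ and the singular values of $\nabla f$ lie in $[1/4,4]$.
\end{Lemma}
\begin{proof}
Consider first a rectangle $[0,l_1]\times[-l_3/2,l_3/2]$ and a length $l\in[l_3,l_1]$. Let $\gamma:[0,l_1]\to\R^2$ be the unit speed curve that runs back and forth along horizontal segments of length $l$. Each segment lies at height $2l_3$ above the previous one and is joined to it by a half circle of radius $l_3$. Let $\nu$ be $\gamma'$ rotated by $\pi/2$.

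The map $(t,u)\mapsto\gamma(t)+u\nu(t)$ is Lipschitz. It is one-to-one, since it sends the pieces of the rectangle to non-overlapping strips and half annuli. It preserves orientation, and its singular values lie in $[1/2,3/2]$ because the curvature is at most $1/l_3$. Its image has width at most $l+3l_3$ and height at most $2l_3l_1/l+l_3$. So the image lies in a rectangle with sides $4l$ and $4l_1l_3/l$.

Now let the box have sides $l_1\geq l_2\geq l_3$, so that $l_3\leq\delta\leq l_1$. Fold in the first and third variables with $l=\delta$. The image lies in a box with sides $4\delta$, $l_2$ and $4l_1l_3/\delta$. The last two have product $4\delta^2$, so we may fold in those two variables with $l=2\delta$. The composition of the two foldings has the required properties.
\end{proof}

Let $\B\subset B_R$ and $F\in\mathbb M_+^3$. The ellipsoid $F(B_R)$ lies in a box of volume $8R^3\det F$. Let $f$ be the map of Lemma~\ref{fold} for this box, and set $\psi(X)=f(FX)$. Then $\psi$ is admissible, and $\Es[\psi]\leq CM(1+W(F))$ by Lemma~\ref{mult}(i). The diameter of $\psi(\B)$ is at most $28R(\det F)^{1/3}$. Therefore
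\[
I_G[\psi]\leq\frac M{(\det F)^{1/3}}\Big(C(\det F)^{1/3}(1+W(F))-\frac{GM}{56R}\Big).
\]
If $G>56CR\kappa_0/M$, the right hand side tends to $-\infty$ along a sequence with $\det F\to0$. The definition of $\kappa$ gives $\kappa_0=\kappa\|\rr\|_{L^\infty}^{1/3}$, so $G_c^{(1)}\leq C\kappa$. The two equivalences follow from this bound and Theorem~\ref{exist}. \qed

\subsection{Proof of Theorem~\ref{exact}}
Put
\[
P[\psi]=\int_\B k\,\rr\,(\rr/J_\psi)^{1/3}\,dX.
\]

To prove (a), let $\psi\in\A^{(i)}$. Let $\varrho$ be the non-increasing rearrangement of $\rr/J_\psi$ with respect to $\rr\,dX$. The Hardy--Littlewood inequality for oppositely ordered functions gives $P[\psi]\geq\int_0^Mk_*\varrho^{1/3}dm$. The radial density associated with $\varrho$ is the symmetric decreasing rearrangement of $\rho_\psi$, because both assign the same mass to each set of density values. By Riesz's rearrangement inequality~\cite[Th.~3.7]{LL}, $D[\psi]\leq\int_0^Mm/r_\varrho\,dm$. Hence $\Es\geq P-C\geq\Lambda(k)D-C$, which proves (a).

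To prove (b), fix $G>\Lambda(k)$. We show that $I_G$ is unbounded below.

\emph{Step 1: the target profile.} There is a profile $\varrho$ such that
\begin{equation}\label{target}
P_0:=\int_0^Mk_*\varrho^{1/3}dm<GD_0,\qquad D_0:=\int_0^M\frac m{r_\varrho(m)}\,dm.
\end{equation}
Truncate $\varrho$ from above and below, and then approximate it uniformly by step functions. In each limit $P_0$ converges, $r_\varrho$ converges pointwise, and $D_0$ is lower semicontinuous by Fatou's lemma. So we may assume that $\varrho$ equals a constant $\varrho_j>0$ on $(m_{j-1},m_j)$, where $0=m_0<\dots<m_N=M$.

\emph{Step 2: moving the matter into this profile.} Let $\zeta$ be the identity if $i=1$. Put $\Omega_0=\zeta(\B)$ and $\mu=\rho_\zeta$, so that $0<c_0\leq\mu\leq c_1$ on $\Omega_0$. We regard $k$ as a function on $\Omega_0$, and we may assume $0\in\Omega_0$. Since $\mu\,dx$ has no atoms, $\Omega_0$ can be partitioned into measurable sets $A_1,\dots,A_N$ with
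\[
\int_{A_j}\mu\,dx=m_j-m_{j-1},\qquad\int_{A_j}k\mu\,dx=\int_{m_{j-1}}^{m_j}k_*\,dm.
\]
Take $R$ small, with $B_{2R}\Subset\Omega_0$, and set
\[
t=\frac R{r_\varrho(M)},\qquad S_j=\{tr_\varrho(m_{j-1})<|x|<tr_\varrho(m_j)\},\qquad\theta_j=\frac{\int_{A_j\setminus B_R}\mu\,dx}{m_j-m_{j-1}}.
\]
The density $\sum_jt^{-3}\varrho_j\ind_{S_j}$ has mass $m_j-m_{j-1}$ in $S_j$ and energy $D_0/t$. Also $0<\theta_j\leq1$, and $\theta_j\to1$ as $R\to0$.

Keep $R$ fixed for the moment. Approximate the disjoint sets $(A_j\setminus B_R)\cup S_j$ in measure by finite unions of pairwise disjoint closed cubes in $\Omega_0$. Join the cubes with the same index $j$ by arcs that avoid the cubes and arcs with other indices, which is possible in dimension three. Thickening slightly, we obtain for each $n$ pairwise disjoint connected open sets $O_j^n\subset\Omega_0$ with $\ind_{O_j^n}\to\ind_{(A_j\setminus B_R)\cup S_j}$ in $L^1$.

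Choose smooth functions $f^n$ with $c_0\leq f^n\leq c_1$, and $\chi_j^n,b_j^n\in C_c^\infty(O_j^n)$, such that
\begin{gather*}
0\leq\chi_j^n<1,\qquad0\leq b_j^n\leq(1+o(1))t^{-3}\varrho_j,\\
f^n\to\mu,\qquad\chi_j^n\to\ind_{A_j\setminus B_R},\qquad b_j^n\to\theta_jt^{-3}\varrho_j\ind_{S_j}\qquad\text{in }L^1(\Omega_0).
\end{gather*}
The integrals of $b_j^n$ and $\chi_j^nf^n$ have the same positive limit. Multiplying $b_j^n$ by a factor that tends to $1$, we may assume that they are equal. Set
\[
g^n=f^n+\sum_j(b_j^n-\chi_j^nf^n)>0.
\]

We now apply Moser's construction~\cite{Mo}. Since $O_j^n$ is connected and $f^n-g^n$ has compact support and zero integral in it, there is a field $v\in C_c^\infty(\bigcup_jO_j^n;\R^3)$ with $\mathrm{div}\,v=f^n-g^n$. Let $\Phi_n$ be the flow of $v/((1-\tau)f^n+\tau g^n)$ from $\tau=0$ to $\tau=1$. It is a diffeomorphism equal to the identity outside a compact subset of $\bigcup_jO_j^n$. It maps each $O_j^n$ onto itself, and the continuity equation gives $(g^n\circ\Phi_n)\det\nabla\Phi_n=f^n$.

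The density $\rho_n$ of $\psi_n=\Phi_n\circ\zeta$ is bounded and satisfies $\rho_n\circ\Phi_n=(\mu/f^n)\,g^n\circ\Phi_n$. Hence $\|\rho_n-g^n\|_{L^1}=\|\mu-f^n\|_{L^1}\to0$, and so $\rho_n\to\mu\ind_{B_R}+\sum_j\theta_jt^{-3}\varrho_j\ind_{S_j}$ in $L^1$. By Fatou's lemma,
\[
\liminf_{n\to\infty}D(\rho_n\ind_{B_R})\geq(\min_j\theta_j)^2D_0/t.
\]
On the other hand, $(g^n\circ\Phi_n)^{1/3}\leq c_1^{1/3}+(1+o(1))t^{-1}\sum_j\varrho_j^{1/3}\ind_{O_j^n}$. Therefore
\[
\limsup_{n\to\infty}P[\psi_n]=\limsup_{n\to\infty}\int_{\Omega_0}k\mu\Big(\frac\mu{f^n}\,g^n\circ\Phi_n\Big)^{1/3}dx\leq C+\frac1t\sum_j\varrho_j^{1/3}\int_{A_j\cup B_R}k\mu\,dx,
\]
with $C$ independent of $R$. As $R\to0$ the right hand side is $(P_0+o(1))/t$. By~\eqref{target} we can fix first $R$ and then $n$ so that
\begin{equation}\label{gap}
P[\psi_n]<GD(\rho_n\ind_{B_R}).
\end{equation}

\emph{Step 3: collapse.} For $0<\varepsilon<1$ let $T_\varepsilon$ be the radial bi-Lipschitz map with
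\[
|T_\varepsilon x|=\begin{cases}\varepsilon|x|,&|x|\leq R,\\ \varepsilon R+(2-\varepsilon)(|x|-R),&R<|x|<2R,\\ |x|,&|x|\geq2R.\end{cases}
\]
Its Lipschitz constant is at most $2$. In the annulus $\det\nabla T_\varepsilon\geq(|x|-R)^2/(4R^2)$, so the integral of $(\det\nabla T_\varepsilon)^{-1/3}$ over the annulus is bounded uniformly in $\varepsilon$. The maps $\psi^\varepsilon=T_\varepsilon\circ\psi_n$ are thus uniformly Lipschitz and one-to-one. They take values in $\Omega_0$, equal $\zeta$ near $\partial\B$, and satisfy
\[
P[\psi^\varepsilon]\leq\varepsilon^{-1}P[\psi_n]+C,\qquad D[\psi^\varepsilon]\geq\varepsilon^{-1}D(\rho_n\ind_{B_R}).
\]
By~\eqref{upper}, $\Es[\psi^\varepsilon]\leq P[\psi^\varepsilon]+C$. Hence $\psi^\varepsilon\in\A^{(i)}$, and~\eqref{gap} gives $I_G[\psi^\varepsilon]\to-\infty$ as $\varepsilon\to0$. \qed

\subsection{Proof of Theorem~\ref{endpoint}}
We localize~\eqref{HLS} by averaging over tilings, a device familiar from Coulomb systems~\cite{CLY}.

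\begin{Lemma}\label{local}
If $\rho\geq0$ has mass $M$ and every cube of side $L$ carries mass at most $M'$, then
\[
D(\rho)\leq C_*(M')^{2/3}\int\rho^{4/3}dx+M^2/L.
\]
\end{Lemma}
\begin{proof}
Tile $\R^3$ by cubes $Q$ of side $L$, shifted by a vector uniformly distributed in $[0,L]^3$. Two points $x,y$ lie in different cubes with probability at most $\sqrt3|x-y|/L$. Hence $D(\rho)$ is at most $M^2/L$ plus the mean of $\sum_QD(\rho\ind_Q)$. Apply~\eqref{HLS} in each cube.
\end{proof}

Let $E_1$ be the strain energy associated with $w_1$. By the choice of $G$ and~\eqref{HLS},
\begin{equation}\label{split}
I_G[\psi]=E_1[\psi]+\Delta(\rho_\psi),\qquad\Delta(\rho):=k\int\rho^{4/3}dx-GD(\rho)\geq0.
\end{equation}

For (a), let $\psi_n$ be a minimizing sequence in $\A^{(2)}$. Then $E_1[\psi_n]$ is bounded. By (w3) a subsequence converges weakly in $W^{1,1}$ and a.e.\ to a map with the same trace as $\zeta$. In particular the limit is not constant.

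We claim that, for some $L>0$ and $M'<M$ and all large $n$, every cube of side $L$ carries at most mass $M'$ of $\rho_{\psi_n}$. Otherwise, along a subsequence, cubes with sides tending to $0$ would carry masses tending to $M$. Then $\psi_n(X)-\psi_n(Y)\to0$ in measure on $\B\times\B$, and the limit would be constant.

Lemma~\ref{local} now gives
\[
\Delta(\rho_{\psi_n})\geq k\big(1-(M'/M)^{2/3}\big)\int\rho_{\psi_n}^{4/3}dx-GM^2/L.
\]
So $\Es[\psi_n]$ is bounded, and Proposition~\ref{compact} yields a ground state.

For (b), \eqref{split} shows that $I_G>0$ on $\A^{(1)}$. It remains to prove that the infimum is $0$. Let $\rho_*$ be a Lane--Emden optimizer of~\eqref{HLS} with mass $M$, so that $\Delta(\rho_*)=0$. For small $\tau>0$ let $\rho_\tau=c_\tau\rho_*\ind_{\{\rho_*>\tau\}}$, where $c_\tau\geq1$ restores the mass $M$. Since $\rho_*$ has compact support, the discarded mass is at most $\tau|\{0<\rho_*\leq\tau\}|=o(\tau)$. Thus $c_\tau=1+o(\tau)$. Since $\rho_*$ has a bounded potential, $D(\rho_\tau)\geq D(\rho_*)-o(\tau)$. It follows that $\Delta(\rho_\tau)=o(\tau)$.

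Center $\B$ at the origin. Let $\psi_\tau(X)=r(|X|)X/|X|$ be the increasing radial map with density $\rho_\tau$. The averages of $\rho_\tau$ over concentric balls in its support lie between $M/|\mathrm{supp}\,\rho_*|$ and $2\|\rho_*\|_{L^\infty}$. Hence $r(R)/R$ lies between positive constants independent of $\tau$, and
\[
r'(R)=\frac{\rr R^2}{r(R)^2\rho_\tau(r(R))}\leq\frac C\tau.
\]
So $|\nabla(\varepsilon\tau\psi_\tau)|\leq C\varepsilon$. By scaling,
\[
I_G[\varepsilon\tau\psi_\tau]\leq\frac{\Delta(\rho_\tau)}{\varepsilon\tau}+M\sup_{|F|\leq C\varepsilon}w_1(F).
\]
Let $\tau\to0$ and then $\varepsilon\to0$. \qed

\subsection{Proof of Theorem~\ref{equil}}
For (a) we use the variations of~\cite{Ball02,CL}. By (w4) and~\eqref{area}, $\int|\sigma_\psi|\,dx\leq K(M+\Es[\psi])$. Let $\psi_\tau=\psi+\tau\eta\circ\psi$ with $|\tau|$ small. This map is admissible by Lemma~\ref{basic}(iii), and it has finite strain energy by Lemma~\ref{mult}.

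If $i=2$, the diffeomorphisms $\mathrm{id}+\tau\eta$ fix every point of $\zeta(\partial\B)$. This set contains the boundary of $\zeta(\overline\B)$, by invariance of domain. Since these diffeomorphisms depend continuously on $\tau$, they map $\zeta(\overline\B)$ into itself. Thus $\psi_\tau\in\A^{(i)}$ in both cases.

Lemma~\ref{mult}(ii) and dominated convergence give
\[
\frac d{d\tau}\Big|_{\tau=0}\Es[\psi_\tau]=\int\sigma_\psi:\nabla\eta\,dx.
\]
The difference quotients in $\tau$ of $|x-y+\tau(\eta(x)-\eta(y))|^{-1}$ are bounded by $C/|x-y|$, and $D[\psi]<\infty$. Hence
\[
\frac d{d\tau}\Big|_{\tau=0}D[\psi_\tau]=-\frac12\iint\rho_\psi(x)\rho_\psi(y)\frac{(x-y)\cdot(\eta(x)-\eta(y))}{|x-y|^3}\,dx\,dy.
\]
Minimality gives~\eqref{weak}, and the choice $\eta(x)=x$ gives the virial identity.

We turn to (b). Maps in $W^{1,p}(\B;\R^3)$ with $p>3$ are continuous on $\overline\B$ and send null subsets of $\overline\B$ to null sets~\cite{MM}. We also use~\cite[Lemma~2.1]{BDK}: if such a map $\psi$, defined on a bounded Lipschitz domain $Q$, has $J_\psi>0$ a.e., then $\psi(Q)\setminus\psi(\partial Q)$ is open and its boundary is $\psi(\partial Q)$.

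Thus $\Omega$ is bounded and open, $\partial\Omega=\psi(\partial\B)$ is null, and $\rho_\psi$ is positive a.e.\ in $\Omega$ and zero a.e.\ outside. Only connectedness is in question; in general it can fail, see~\cite[Sec.~2]{BDK}. We first show that interior points rarely reach the boundary of $\Omega$.

\begin{Lemma}\label{lines}
The projections of $Y=\psi(\B)\cap\psi(\partial\B)$ onto the three coordinate planes have zero area.
\end{Lemma}
\begin{proof}
Let $x=\psi(X_0)\in Y$ with $X_0\in\B$, and let $Q\Subset\B$ be an open cube centered at $X_0$ with edges parallel to the axes. We claim that $x\in\psi(\partial Q)$. If not, $\psi(Q)$ is a neighborhood of $x$ by the result just quoted. As $x\in\psi(\partial\B)$, there is a non-empty open set $Q'\subset\B\setminus\overline Q$ with $\psi(Q')\subset\psi(Q)$. But $\psi(Q')$ has positive measure and $\psi$ sends null sets to null sets. This contradicts (a2).

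So the fibre $\psi^{-1}(x)$ meets the boundary of every small cube centered at $X_0$. Hence its projection onto some axis $X_j$ has positive length.

The set $Z=\B\cap\psi^{-1}(Y)$ is null, because $Y$ is null and $J_\psi>0$ a.e. For each $j$ the map $X\mapsto(\psi_1(X),\psi_2(X),X_j)$ belongs to $W^{1,p}$, so it sends $Z$ to a null set. By Fubini's theorem, only a null set of pairs $(x_1,x_2)$ can have a section of positive length in one of these three images. We have just shown that $(x_1,x_2)$ is such a pair for every $x\in Y$. The other two planes are treated in the same way.
\end{proof}

Let $U$ be a component of $\Omega$ and let $\phi\in C_c^\infty(\B)$. Put $r=q(1+s)/(q+s)>1$ and $r'=r/(r-1)$. Then $r/q+(r-1)/s=1$, and~\eqref{single} is equivalent to $r'/p+(r'-1)/s\leq1$. By~\eqref{pqs} and H\"older's inequality,
\begin{equation}\label{two}
\int_\B|\Cof\nabla\psi|^rJ_\psi^{1-r}\,dX<\infty,\qquad\int_\B|\nabla\psi|^{r'}J_\psi^{1-r'}\,dX<\infty.
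\end{equation}
The first bound and Lemma~\ref{basic}(ii) show that $\phi^\psi\in W^{1,r}(\R^3)$.

Consider $u=\phi^\psi\ind_U$ and the compact set $Y_\phi=\psi(\mathrm{supp}\,\phi)\cap\psi(\partial\B)\subset Y$. Since $\partial U\subset\psi(\partial\B)$, the function $\phi^\psi$ vanishes near each point of $\partial U\setminus Y_\phi$. So, locally off $Y_\phi$, the function $u$ equals either $\phi^\psi$ or $0$. By Lemma~\ref{lines}, almost every line parallel to an axis misses $Y_\phi$. The characterization of Sobolev functions by absolute continuity on lines gives $u\in W^{1,r}(\R^3)$.

Let $u_\varepsilon$ be the mollifications of $u$. Then $u_\varepsilon\circ\psi\to\phi\ind_{\psi^{-1}(U)}$ boundedly and a.e. By H\"older's inequality and~\eqref{area},
\[
\int_\B|\nabla\psi|\,|(\nabla u_\varepsilon-\nabla u)\circ\psi|\,dX\leq\|\nabla u_\varepsilon-\nabla u\|_{L^r(\R^3)}\Big(\int_\B|\nabla\psi|^{r'}J_\psi^{1-r'}dX\Big)^{1/r'}.
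\]
The right hand side tends to $0$ by~\eqref{two}. Thus $\phi\ind_{\psi^{-1}(U)}\in W^{1,1}(\B)$ for every $\phi$.

An indicator function in $W^{1,1}_{\mathrm{loc}}$ of a connected open set is a.e.\ constant. Hence the non-empty open set $\psi^{-1}(U)$ has full measure in $\B$. This can hold for only one component $U$, so $\Omega$ is connected. \qed

\subsection{Proof of Theorem~\ref{optimal}}
If $s\leq1/3$, the function $w=|F|^p+|\Cof F|^q+(\det F)^{-1/3}$ satisfies (w1), (w2) and~\eqref{pqs}. Take $\zeta=\mathrm{id}$. Then $G_c^{(i)}<\infty$ by Theorem~\ref{exact}(b), which proves (a) in this case. For the remaining cases we design a material around a given deformation.

\begin{Lemma}\label{design}
Let $\rr=1$, $\bar s>2$ and $\bar s\geq s$. Let $\psi_0$ satisfy (a1) and (a2), with $F_0=\nabla\psi_0\in L^p$, $\Cof F_0\in L^q$ and $J_{\psi_0}^{-\bar s}\in L^1$. Then
\[
w(X,F)=|F-F_0|+|F-F_0|^p+|\Cof F-\Cof F_0|^q+\big((\det F)^{-\bar s}-J_{\psi_0}^{-\bar s}\big)_+
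\]
satisfies (w1), (w2) and~\eqref{pqs}. For small $G>0$ and all admissible $\psi$ with $\Es[\psi]<\infty$,
\begin{equation}\label{calm}
I_G[\psi]\geq I_G[\psi_0]+\tfrac12\Es[\psi].
\end{equation}
\end{Lemma}
\begin{proof}
The properties of $w$ are immediate. Since $\Es[\psi_0]=0$, it suffices to show that $D[\psi]-D[\psi_0]\leq C\Es[\psi]$. Note that $\int\rho_\psi^{1+\bar s}\leq C+\Es[\psi]$. If $\Es[\psi]\geq1$, the claim therefore follows from~\eqref{HLS}.

If $\Es[\psi]\leq1$, then $\rho_\psi$ is bounded in $L^1\cap L^{1+\bar s}$, and $1+\bar s>3$. So $\mathcal U=\rho_\psi*|x|^{-1}$ is Lipschitz with a uniform constant. Translate $\psi$ so that $\psi-\psi_0$ has mean zero. The quadratic form $D$ is non-negative, whence
\[
D[\psi]-D[\psi_0]\leq\int\mathcal U\,(\rho_\psi-\rho_{\psi_0})\,dx=\int_\B(\mathcal U\circ\psi-\mathcal U\circ\psi_0)\,dX\leq C\|\psi-\psi_0\|_{L^1}.
\]
By Poincar\'e's inequality the last term is at most $C\Es[\psi]$.
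\end{proof}

Observe that $\Es[\psi]=0$ only for the translates of $\psi_0$.

To finish (a), let $p<3$ and $q<3/2$. Take $\B=B_1$, $\zeta(X)=2^{1/3}X$ and the cavitating map
\[
\psi_0(X)=(1+|X|^3)^{1/3}\frac X{|X|}.
\]
Here $J_{\psi_0}=1$, $|F_0|\leq C/|X|$ and $|\Cof F_0|\leq C/|X|^2$, so Lemma~\ref{design} applies. Let $\psi_\varepsilon$ equal $\psi_0$ outside $B_\varepsilon$ and $(1+\varepsilon^3)^{1/3}X/\varepsilon$ inside. Then $\psi_\varepsilon\in\A^{(i)}$ and
\[
\Es[\psi_\varepsilon]\leq C(\varepsilon^{3-p}+\varepsilon^{3-2q})\to0.
\]
Also $\liminf D[\psi_\varepsilon]\geq D[\psi_0]$ by Fatou's lemma. For small $G$, \eqref{calm} now shows that $\inf_{\A^{(i)}}I_G=I_G[\psi_0]$, and that only a translate of $\psi_0$ could attain this value. But $\psi_0$ is not admissible: if $\phi(0)\neq0$, then $\phi^{\psi_0}$ jumps across the unit sphere, contrary to Lemma~\ref{basic}(ii).

For (b), the hypotheses say that $\max\{s,2\}<p/(p-2)$. Choose $\bar s$ strictly between these numbers, and then $b\in(1-1/p,1)$ with $(2b-1)\bar s<1$. On $\B=(-1,1)^3$ consider the following variant of an example in~\cite{Ball81}:
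\[
\psi_0(X)=\big(X_1,\ |X_3|^bX_2,\ |X_3|^b\,\mathrm{sgn}\,X_3\big).
\]
We have $J_{\psi_0}=b|X_3|^{2b-1}$ and $|F_0|+|\Cof F_0|\leq C|X_3|^{b-1}\in L^p$. So $\psi_0$ is admissible and Lemma~\ref{design} applies. For small $G$, the only ground state in $\A^{(1)}$ is a translate of $\psi_0$. The density of $\psi_0$ is positive exactly on the double wedge $\{|x_1|<1,\ |x_2|<|x_3|<1\}$, up to a null set. This set is the interior of its closure and has two components. Hence the ground state is not a single body. \qed

\end{document}
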